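# A short proof of the Mazorchuk–Stroppel basis theorem for the symmetric group

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mazorchuk and Stroppel used category $\mathcal O$ to show that certain products of dual Kazhdan–Lusztig and Kazhdan–Lusztig elements form a basis of $\mathbb C[S_n]$, and that this basis splits the regular representation into cell modules. We prove their theorem in half a page, by computing one trace and counting the length of one chain of right ideals. The irreducibility of the cell modules is a conclusion of the argument. The proof works over every field in which $n!\neq0$.

## 1. The theorem and its earlier proofs

Let $\mathcal H$ be the Hecke algebra of $S_n$ over $\mathbb Z[v,v^{-1}]$, with standard basis $(H_w)$ and quadratic relation $H_s^2=1+(v^{-1}-v)H_s$. Let $(\underline H_w)$ be the Kazhdan–Lusztig basis, normalized so that $\underline H_s=H_s+v$. The dual basis is defined by $\tau(\hat{\underline H}_x\underline H_{y^{-1}})=\delta_{x,y}$, where $\tau$ takes the coefficient of the identity in the standard basis.

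Let $K$ be a field in which $n!\neq0$, and put $A=K[S_n]$. Let $\mathrm{ev}:\mathcal H\to A$ be the ring homomorphism with $v\mapsto1$ and $H_w\mapsto w$. Write
$$C_w=\mathrm{ev}(\underline H_w),\qquad D_w=\mathrm{ev}(\hat{\underline H}_w).$$

The Robinson–Schensted correspondence $w\mapsto(P(w),Q(w))$ is a bijection from $S_n$ to the pairs of standard tableaux of equal shape with $n$ boxes. Inverting $w$ exchanges the two tableaux [Sa, Ch. 3]. The *right cells* are the fibres of $P$. Thus the right cell of $w$ contains exactly one element $\overline w$ with $\overline w^{\,2}=1$, which we call its involution.

The *cell module* $M_R$ of a right cell $R$ has basis $(c_w)_{w\in R}$. An element $a\in A$ acts by
$$c_w\,a=\sum_{y\in R}\gamma_y\,c_y,\qquad\text{where}\quad C_w\,a=\sum_{y\in S_n}\gamma_y\,C_y. \tag{1}$$

**Theorem 1** (Mazorchuk–Stroppel [MS, Theorem 1], in characteristic zero). *For $w\in S_n$ put*
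$$f_w=\mathrm{ev}(\hat{\underline H}_{\overline w}\,\underline H_w)=D_{\overline w}\,C_w .$$

*(a) The elements $f_w$, $w\in S_n$, form a basis of $A$.*

*(b) For each right cell $R$, the span of the $f_w$ with $w\in R$ is an irreducible right submodule of $A$. The map $c_w\mapsto f_w$ is an isomorphism from $M_R$ onto this submodule.*

### Earlier proofs

The proof in [MS] identifies $f_w$ with the class of a projective-injective module in a subcategory of category $\mathcal O$. It uses the Kazhdan–Lusztig conjecture, projective functors, results on parabolic category $\mathcal O$, and the authors' categorification of cell modules. It also uses the fact that distinct right cells of the same shape are incomparable.

The simplest earlier route that we know is algebraic and is due to Neunhöffer [Ne]. Concise accounts are in Geck [Ge, Proposition 2.10, Lemmas 2.11 and 2.12] and Brunat–Neunhöffer [BN, §4]. These are written for generic parameters, but the argument also applies at $v=1$. It recognizes the products as matrix coefficients of cell modules. To reach Theorem 1 it needs the description of the cells and three further results:

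1. The cell modules are irreducible, and cells of different shapes give non-isomorphic modules [KL].
2. Cells of the same shape give identical representing matrices when their elements are matched by the Robinson–Schensted correspondence [KL, §§4–5].
3. The Schur orthogonality relations, which turn matrix coefficients into matrix units.

Li [Li, §5] proves a basis theorem of the same kind for semisimple symmetric cellular algebras. Applying it here requires the cellularity of the Kazhdan–Lusztig basis, which includes both item 2 and the incomparability statement above.

### What is new

Our contribution is the proof in Section 3. It uses none of items 1–3, and no positivity, incomparability or category $\mathcal O$. Beyond the description of the cells, the only property of the Kazhdan–Lusztig basis that it uses is symmetry under inversion.

The idea is that the elements $f_d$, for involutions $d$, have nonzero squares and annihilate one another in a triangular pattern. They therefore give a strictly decreasing chain of right ideals with one step for each standard tableau. No chain in $A$ is longer, and the whole theorem follows.

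The trace computation and the triangularity are modelled on the classical treatment of Young symmetrizers. Vanishing statements like (4) below are standard for dual bases; see [BN, §4] and [Li, §3]. The non-vanishing of such squares appears in [Li, §5] as a criterion for semisimplicity.

## 2. The standard facts we use

**(A) Symmetry.** Let $a\mapsto a^*$ be the linear anti-automorphism of $A$ with $g^*=g^{-1}$ for $g\in S_n$. Then $C_w^*=C_{w^{-1}}$. This is immediate from the uniqueness of the Kazhdan–Lusztig basis [Lu, 5.6].

**(B) Cells.** Let $\le_R$ be the preorder generated by declaring $x\le_R y$ whenever $\underline H_y$ occurs in $\underline H_xh$ for some $h\in\mathcal H$. Its equivalence classes are the fibres of $P$ ([KL, §5]; see [Ar] for an elementary proof).

**(C) Young's theorem.** The right module $A$ is a direct sum of irreducible Specht modules. The one of shape $\lambda$ occurs once for each standard tableau of shape $\lambda$ ([Sa, Ch. 2] over $\mathbb C$; [Ja] in general).

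Fact (B) is already presupposed by the statement of Theorem 1, here and in [MS]: it is the reason a fibre of $P$ has a cell module. It supplies a filtration of $A$, and the content of Theorem 1 is an explicit direct sum decomposition with the same factors.

## 3. Proof of Theorem 1

Write $\tau(a)$ for the coefficient of $1$ in $a\in A$. Then $\tau(ab)=\tau(ba)$ and $\tau(a^*)=\tau(a)$. Specializing the definition of the dual basis shows that
$$\tau(D_{x^{-1}}a)\ \text{ is the coefficient of $C_x$ in $a$.} \tag{2}$$
By (A), we have $\tau(D_x^*C_y)=\tau(C_{y^{-1}}D_x)=\delta_{x,y}$, so $D_x^*=D_{x^{-1}}$. In particular,
$$C_d^*=C_d\quad\text{and}\quad D_d^*=D_d\qquad\text{whenever } d^2=1. \tag{3}$$

Let $m$ be the number of standard tableaux with $n$ boxes. There are $m$ right cells, and by (C) the right module $A$ has composition length $m$.

Using (B), number the cells $R_1,\dots,R_m$ so that cells which are larger for $\le_R$ come first. Then
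$$I_j=\operatorname{span}\{C_w: w\in R_1\cup\dots\cup R_j\}\qquad(0\le j\le m)$$
is a right ideal, and $I_j/I_{j-1}=M_{R_j}$ by (1). Let $d_j$ be the involution in $R_j$, and put
$$e_j=f_{d_j}=D_{d_j}C_{d_j},\qquad F_j=\operatorname{span}\{f_w:w\in R_j\}.$$

**Step 1: $F_j$ is a right ideal and a quotient of $M_{R_j}$.**

Let $a\in I_{j-1}$ and $g\in S_n$. Then $ag^{-1}$ lies in $I_{j-1}$, so it does not involve $C_{d_j}$. By (2), $\tau(D_{d_j}ag^{-1})=0$. This number is the coefficient of $g$ in $D_{d_j}a$. Hence
$$D_{d_j}I_{j-1}=0. \tag{4}$$
It follows that $F_j=D_{d_j}I_j$, which is a right ideal. Left multiplication by $D_{d_j}$ induces a surjective homomorphism of right modules
$$\pi_j:M_{R_j}=I_j/I_{j-1}\longrightarrow F_j,\qquad c_w\longmapsto f_w .$$

**Step 2: $e_iF_j=0$ for $i<j$, but $e_iF_i\neq0$.**

If $i<j$, then $D_{d_j}C_{d_i}=0$ by (4). Applying $*$ and using (3) gives $C_{d_i}D_{d_j}=0$. Therefore
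$$e_iF_j=D_{d_i}\,(C_{d_i}D_{d_j})\,I_j=0.$$

By (2), $\tau(e_i)=1$. So in the basis $S_n$, the matrix of left multiplication by $e_i$ has every diagonal entry equal to $1$. Its trace is $n!\ne0$, so it is not nilpotent. Thus $0\neq e_i^2\in e_iF_i$.

**Step 3: counting.**

Put $T_i=F_i+\dots+F_m$ and $T_{m+1}=0$. By Step 2, $e_i$ annihilates $T_{i+1}$ but not $T_i$. So we have a chain of right ideals
$$A\supseteq T_1\supsetneq T_2\supsetneq\dots\supsetneq T_m\supsetneq T_{m+1}=0 .$$
Since $A$ has composition length $m$, we must have $T_1=A$, and every $T_i/T_{i+1}$ must be irreducible.

The equality $T_1=A$ says that the $n!$ elements $f_w$ span $A$. They are therefore a basis, which proves (a).

Consequently each $\pi_i$ maps a basis to a basis, so it is an isomorphism. Also $T_i=F_i\oplus T_{i+1}$, so $F_i\cong T_i/T_{i+1}$ is irreducible. This proves (b). ∎

## 4. Two remarks

**The condition on $K$ is necessary.** Step 1 holds over any field. Suppose the $f_w$ form a basis. Then $A=\bigoplus_j F_j$ as right modules, so each $F_j$ contains a nonzero idempotent.

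The longest element $w_0$ forms a cell by itself. We have $D_{w_0}=w_0$ and $C_{w_0}=\sum_g g$, so $f_{w_0}=\sum_g g$ and $f_{w_0}^2=n!\,f_{w_0}$. The line $Kf_{w_0}$ therefore contains a nonzero idempotent only if $n!\neq0$. Thus the $f_w$ form a basis of $K[S_n]$ if and only if $n!\ne0$ in $K$.

**Other bases.** Section 3 applies unchanged to any basis $(C_w)$ of $A$ such that $C_w^*=C_{w^{-1}}$ and the spaces $I_j$ are right ideals for some ordering of the fibres of $P$. By Jensen's results [Je1, Je2], this includes the $p$-canonical bases specialized at $v=1$.

## Appendix. Comparison with Neunhöffer's basis

Mazorchuk and Stroppel also prove, categorically, that their basis coincides with Neunhöffer's [MS, Theorem 2]. This is not needed for Theorem 1. We include a direct proof for completeness and claim no novelty for it. The argument combines Neunhöffer's observation [Ge, Lemma 2.12] with the star operations of [KL, §4], expressed through fixed subspaces as in [Py, §3.1].

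**Theorem 2.** *Suppose $P(x)=P(y)$, and let $w$ be the permutation with $(P(w),Q(w))=(Q(x),Q(y))$. Then $D_{x^{-1}}C_y=f_w$. Hence, if $R$ runs over one right cell of each shape (that is, one in each two-sided cell), the elements $D_{x^{-1}}C_y$ with $x,y\in R$ are exactly the elements $f_w$.*

We use the basic multiplication rule [KL, §2.3]. Here $<$ is the Bruhat order, $\mu$ is the Kazhdan–Lusztig $\mu$-function, and $s,t$ are simple reflections:
$$(1+t)C_w=\begin{cases}2C_w&\text{if }tw<w,\\[2pt] C_{tw}+\sum_{z<w,\ tz<z}\mu(z,w)\,C_z&\text{if }tw>w,\end{cases} \tag{5}$$
$$\mu(z,w)=\delta_{z,sw}\qquad\text{if } z<w,\ \ sw<w,\ \ sz>z. \tag{6}$$

For non-commuting $s,t$, let $X_{s,t}=\{w: sw<w<tw\}$. This set consists of the elements $su$ and $stu$, where $u$ is minimal in its coset $\langle s,t\rangle u$. The *dual Knuth move* is the bijection $X_{s,t}\to X_{t,s}$, $w\mapsto w'$, given by $(su)'=tsu$ and $(stu)'=tu$. We use two standard properties of these moves ([Sa, Ch. 3], [Ha]):

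- They preserve $Q$, and they connect any two permutations with the same $Q$.
- If $P(x)=P(y)$ and $x\in X_{s,t}$, then $y\in X_{s,t}$ and $P(x')=P(y')$.

*Proof.* The right ideal $V_s=\{a\in A: sa=a\}$ has dimension $n!/2$. By (5) it contains the $n!/2$ elements $C_w$ with $sw<w$, so it is spanned by them. Hence the right ideal $J=V_s\cap V_t$ is spanned by the $C_w$ with $sw<w$ and $tw<w$. Clearly $(1+t)J\subseteq J$. We claim that
$$(1+t)C_w\equiv C_{w'}\pmod J\qquad\text{for } w\in X_{s,t}. \tag{7}$$
By (6), the only term of the sum in (5) that can survive modulo $J$ is the one with $z=sw$. If $w=su$, this term is absent and $tw=w'$. If $w=stu$, this term is $C_{w'}$ and $C_{tw}\in J$. This proves (7).

Let $x,y\in X_{s,t}$ and $g\in S_n$. Since $C_yg\in V_s$, we can write
$$C_yg\equiv\sum_{z\in X_{s,t}}\alpha_zC_z\pmod J.$$
Multiplying on the left by $1+t$ and using (7) gives $C_{y'}g\equiv\sum_z\alpha_zC_{z'}\pmod J$. By (2),
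$$\tau(D_{x^{-1}}C_y\,g)=\alpha_x=\tau(D_{(x')^{-1}}C_{y'}\,g).$$
Since $g$ is arbitrary, $D_{x^{-1}}C_y=D_{(x')^{-1}}C_{y'}$.

Now take $x,y$ as in the theorem. Choose dual Knuth moves that carry $x$ to the involution $d$ with $Q(d)=Q(x)$. The same moves apply to $y$. They carry it to the permutation with tableaux $(P(d),Q(y))=(Q(x),Q(y))$, which is $w$. Since $\overline w=d$, we obtain $D_{x^{-1}}C_y=D_dC_w=f_w$. ∎
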